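\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof.~}}{\hfill$\square$\par\medbreak}
\newenvironment{proofof}[1]{\smallbreak\noindent{\bf Proof of~#1.~}}{\hfill$\square$\par\medbreak}
\def\eps{\varepsilon}
\def\La{\Lambda}
\def\la{\lambda}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\SL{\mathrm{SL}(2,\mathbb{R})}
\title{Periodic geodesics on translation surfaces\\ via half-planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\section{Introduction}\label{intro}

Let $M$ be a {\em translation surface}: a closed connected oriented surface
with finitely many {\em singular\/} points and, away from them, an atlas
whose changes of coordinates are translations of $\bR^2$.  Near a singular
point the flat metric is a cone of angle $2\pi k$, where the integer $k\ge1$
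is the {\em multiplicity\/} of the point.  We allow multiplicity $1$ and
assume that there is at least one singular point.  We write $S$ for the area
of $M$ and $m$ for the sum of the multiplicities.  A {\em periodic
geodesic\/} is a closed geodesic that avoids the singular points.  Its
parallel copies sweep out a {\em cylinder}, and their common length is the
{\em length\/} of the cylinder.

Masur \cite{M86,M88,M90} proved that periodic geodesics exist, that their
directions are dense, and that the number of cylinders grows quadratically.
Vorobets \cite{V} gave effective versions of these results.  At the center
of his paper is the following existence theorem.

\begin{theorem}[{\cite[Theorems 1.2--1.4]{V}}]\label{old}
(a) $M$ has a periodic geodesic of length at most $(8m)^{2^{3m-1}}\sqrt S$.

(b) $M$ has a cylinder of length at most $2^{2^{4m}}\sqrt S$ and area at
least $S/m$.

(c) For every $\delta\in(0,1)$, $M$ has pairwise disjoint cylinders of length
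at most $(8m/\delta)^{2^{3m-1}}\sqrt S$ and total area at least
$(1-\delta)S$.
\end{theorem}

Our purpose is to give a simpler proof of Theorem \ref{old}.  The proof also
lowers the exponent, so we state the three parts in the form in which we
obtain them.

\begin{theorem}\label{main1}
$M$ has a periodic geodesic of length at most $(8m)^{2^m-1}\sqrt S$.
\end{theorem}

\begin{theorem}\label{main2}
$M$ has a cylinder of area at least $S/m$ and length at most
$\beta_m\sqrt S$, where $\beta_m=(8m^2)^{2^m-1}$.
\end{theorem}

\begin{theorem}\label{main3}
For every $\delta\in(0,1]$, $M$ has pairwise disjoint cylinders of length at
most $(8m/\delta)^{2^m-1}\sqrt S$ and total area greater than $(1-\delta)S$.
\end{theorem}

These statements imply Theorem \ref{old}, because $2^m-1<2^{3m-1}$ and
$\beta_m\le 2^{4m\cdot2^m}\le2^{2^{4m}}$.

Vorobets follows a method of Smillie \cite{S}; see also \cite{MT}.  One uses
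the action of $\SL$ to make more and more {\em pairwise disjoint\/} saddle
connections short.  The difficulty lies in keeping them disjoint.  One has to
reroute a new segment when it meets an old one, and to classify the
complementary regions when no further segment can be added
\cite[Proposition 3.1]{V}.  A count of the edges of a triangulation then
stops the process after $3m$ steps.  A different proof of existence, due to
Smillie and Weiss \cite{SW}, uses minimal sets of the horocycle flow on moduli
space and gives no explicit bound.

We give up disjointness.  At the singular points there are exactly $m$
half-planes that face to the right.  Each contains a saddle connection of
bounded length, by the pigeonhole principle (Lemma \ref{pigeon}).  We shorten
one in each half-plane, in turn, and let them cross as they please
(Lemma \ref{shrink}).  This is already enough: most points then have no
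singular point nearby on their left (Lemma \ref{sweep}), and the same
pigeonhole lemma puts such points on periodic geodesics.  No triangulation,
rerouting or classification of regions is needed.

As far as we know, the use of $m$ fixed half-planes and Lemma \ref{sweep} are
new.  The other ingredients are not.  Lemma \ref{pigeon} is Minkowski's
argument.  Masur and Smillie \cite{MS} found cylinders from immersed discs in
this way, and a version for sectors of angle $\pi$ occurs inside the proof of
\cite[Proposition 3.1]{V}.  The contraction factors in Lemma \ref{shrink} are
those used in \cite{V}.  A planar relative of the whole argument is the
theorem of Bambah and Woods \cite{BW} that a finite union of translated
lattices misses convex sets of arbitrarily large area.

For completeness we also deduce the density theorems and the lower quadratic
estimate of \cite{V}.

\begin{theorem}[{\cite[Theorems 1.5 and 1.7]{V}}]\label{main4}
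(a) The directions of the cylinders of area at least $S/m$ are dense.

(b) For all $x$ in a $G_\delta$-subset of $M$ of full measure, the directions
of the periodic geodesics through $x$ are dense.

(c) Statement (b) also holds for periodic billiard orbits in a rational
polygon.
\end{theorem}

Let $s$ be the length of the shortest saddle connection of $M$.  Let
$N_1(M,T)$ be the number of cylinders of length at most $T$, and $N_2(M,T)$
the sum of their areas.

\begin{theorem}\label{main5}
For every $T\ge\beta_m\sqrt S$,
$$
N_1(M,T)\ge N_2(M,T)/S\ge(20m^3\beta_m^4)^{-1}s^2S^{-2}T^2.
$$
\end{theorem}

This improves the lower estimate in \cite[Theorem 1.8]{V}.  The proof given
there relies on a quadratic upper bound for saddle connections, quoted from
\cite{V97}, which also supplies the upper estimate of that theorem.  We
neither use nor reprove that bound.  Nor do we revisit the results of
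\cite{V} on generic surfaces.

Section \ref{prel} fixes notation.  Section \ref{exist} proves Theorems
\ref{main1}--\ref{main3}, Section \ref{dense} proves Theorem \ref{main4}, and
Section \ref{lower} proves Theorem \ref{main5}.

\section{Preliminaries}\label{prel}

All our statements are invariant under scaling, so from now on $S=1$.

A {\em segment\/} is an oriented geodesic segment of positive length with no
singular point in its interior.  Its {\em holonomy\/} is the vector in $\bR^2$
with the same length and direction.  A {\em saddle connection\/} is a segment
with both ends singular.  Only finitely many segments of bounded length join
a given point to the singular points.  In particular, there are countably
many saddle connections.

A segment from a nonsingular point to itself runs along a periodic geodesic.
Cylinders are taken open and maximal.  A cylinder of length $l$ and {\em
width\/} $w$ is isometric to $\bR/l\bZ\times(0,w)$, and each of its two
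boundary circles is a union of saddle connections.  Suppose that it meets a
different cylinder, of length $l'$.  Then the two directions make an angle
$\varphi\in(0,\pi/2]$, and a periodic geodesic of the second cylinder crosses
the first from side to side.  Hence
\begin{equation}\label{cross}
l'\sin\varphi\ge w.
\end{equation}

For $a\in\SL$, let $aM$ be the surface $M$ with its charts composed with $a$.
It has the same singular points, segments, cylinders and area measure as $M$,
but a holonomy $v$ becomes $av$.  Lengths change by a factor of at most
$\|a\|=\|a^{-1}\|$.

A {\em half-plane\/} $H$ at a point $x\in M$ is an open sector of angle $\pi$
in the cone of directions at $x$.  We identify it with the corresponding open
half-plane of $\bR^2$, and we say that it {\em contains\/} the segments that
leave $x$ in these directions.  A half-plane of $M$ is also a half-plane of
$aM$.  We call $H$ a {\em right\/} half-plane if it corresponds to
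$\{v:v_1>0\}$, and a {\em left\/} one if it corresponds to $\{v:v_1<0\}$.  A
singular point of multiplicity $k$ has $k$ right half-planes.  Thus the
singular points have $m$ right half-planes in all.

For $v$ in the closure $\overline H$, let $f_H(v)$ be the end of the segment
with holonomy $v$ that leaves $x$ in $\overline H$, if this segment exists.
Put $f_H(0)=x$.  The map $f_H$ is continuous on its domain.  Near each
$v\ne0$ with $f_H(v)$ nonsingular it is a translation in charts, so it does
not increase area.  A convex set $C$ with $0\in C\subset\overline H$ is {\em
free\/} if no segment that leaves $x$ in $\overline H$ with holonomy in $C$
ends at a singular point.  In that case $f_H$ is defined on all of $C$ and
takes nonsingular values on $C\setminus\{0\}$.

\section{Existence of periodic geodesics}\label{exist}

Put $r=6/5$ and $R=8/5$.  These numbers are chosen so that
$$
\pi r^2/4>1,\qquad R^2-r^2>1,\qquad 4rR<8.
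$$

\begin{lemma}\label{pigeon}
Let $H$ be a half-plane at a point $x$.  Some segment of length at most $r$
leaves $x$ in $\overline H$ and ends at a singular point or at $x$.
\end{lemma}

\begin{proof}
We may assume that the half-disc $D=\{v\in\overline H:|v|\le r\}$ is free.  It
contains an open disc of diameter $r$, whose area exceeds $1$.  So
$f_H(y)=f_H(z)$ for two distinct points $y,z$ of this disc.  After exchanging
them if necessary, $v=z-y$ lies in $D$.  By convexity, the paths
$$
t\mapsto f_H(y-ty),\qquad t\mapsto f_H(z-ty),\qquad 0\le t\le1,
$$
are defined.  They are geodesics with the same initial point and velocity, and
they meet no singular point for $t<1$.  So they coincide, and $t=1$ gives
$f_H(v)=f_H(0)=x$.
\end{proof}

\begin{lemma}\label{shrink}
Let $0<\eta<1$.  There is $a\in\SL$ with $\|a\|\le(1/\eta)^{2^m-1}$ such that,
in $aM$, every right half-plane at a singular point contains a saddle
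connection of length at most $r\eta$.
\end{lemma}

\begin{proof}
Rotate $M$ so that no saddle connection is vertical, and let $H_1,\dots,H_m$
be the right half-planes at the singular points.  They are half-planes of
every surface $aM$, and no saddle connection runs along their sides.  By
Lemma \ref{pigeon}, for every $a$, each $H_j$ contains a saddle connection of
length at most $r$ in $aM$.

Put $\eta_j=\eta^{2^{m-j}}$ and $a_0=1$.  For $j=1,\dots,m$, choose a saddle
connection $L_j$ in $H_j$ of length at most $r$ in $a_{j-1}M$.  Let
$b_j\in\SL$ multiply its holonomy by $\eta_j$ and the orthogonal vectors by
$1/\eta_j$, and put $a_j=b_ja_{j-1}$.  Since $\eta_{j-1}/\eta_j=\eta_j$,
induction shows that $L_1,\dots,L_j$ have length at most $r\eta_j$ in $a_jM$.
Moreover $\eta_m=\eta$ and
$\|a_m\|\le(\eta_1\cdots\eta_m)^{-1}=(1/\eta)^{2^m-1}$.  Finally, follow $a_m$
by the rotation that makes the $H_j$ face to the right again.
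\end{proof}

Let $P=[0,R]\times[-R,R]$.  Denote by $X(M)$ the set of nonsingular points at
which there ends a segment that starts at a singular point and has holonomy
in $P$.

\begin{lemma}\label{sweep}
If every right half-plane at a singular point contains a saddle connection of
length at most $\eps$, then $X(M)$ has area at most $4mR\eps$.
\end{lemma}

\begin{proof}
The set $E=\{v\in P: v_1\le\eps\ \text{or}\ |v_2|\ge R-\eps\}$ has area at
most $4R\eps$.  It suffices to show that every $x\in X(M)$ lies in $f_H(E)$
for one of the $m$ right half-planes $H$.

Among the segments from singular points to $x$ with holonomy $v\in P$, choose
one, $J$, with the least $v_1$.  It leaves its initial point $p$ in the
closure of a right half-plane $H$, and $x=f_H(v)$.  Suppose that $v\notin E$.

Let $K$ be the left half-plane at $x$.  By the choice of $J$, the rectangle
$Q=(-v_1,0]\times(-R,R)\subset\overline K$ is free.  The point $-v$ lies in
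the interior of the left side of $Q$, and $f_K(-v)=p$.  Near $-v$, the map
$f_K$ takes $Q$ to the right half-plane at $p$ that contains $J$, which is
$H$.  Let $L$ be a saddle connection in $H$ with holonomy $u$, $|u|\le\eps$.
Since $0<u_1<v_1$ and $|u_2-v_2|<R$, the line segment from $-v$ to $u-v$ lies
in $Q$, apart from its first point.  Its image under $f_K$ is $L$.  So $L$
ends at a nonsingular point, a contradiction.
\end{proof}

\begin{proofof}{Theorem \ref{main3}}
Take $a$ from Lemma \ref{shrink} with $\eta=\delta/(8m)$, and work in $aM$.
By Lemma \ref{sweep}, the area of $X(aM)$ is at most $4mRr\eta<\delta$.

Let $x$ be a nonsingular point outside $X(aM)$, and let $K$ be the left
half-plane at $x$.  The half-disc of radius $R$ in $\overline K$ is free.  By
Lemma \ref{pigeon}, $x$ lies in a cylinder of length $l\le r$.  We claim that
its width $w$ exceeds $1$.  Unroll the cylinder to a strip in the plane, with
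$x$ at the origin.  For one of the two edges of the strip, the foot of the
perpendicular from the origin lies in $\overline K$.  Move from the foot along
this edge, staying in $\overline K$.  Within distance $l$ we meet a singular
point.  Hence $w^2+l^2>R^2$, and $w^2>R^2-r^2>1$.

Thus the cylinders of width greater than $1$ in $aM$ cover an area greater
than $1-\delta$.  Their areas are at most $1$, so their lengths are less than
$1$.  By (\ref{cross}) they are pairwise disjoint.  Their lengths in $M$ are
less than $\|a\|\le(8m/\delta)^{2^m-1}$.
\end{proofof}

\begin{proofof}{Theorem \ref{main1}}
Take $\delta=1$ in Theorem \ref{main3}.
\end{proofof}

\begin{proofof}{Theorem \ref{main2}}
Take $\delta=1/m$ in Theorem \ref{main3}, and let $k\ge1$ be the number of
cylinders obtained.  On each of its two boundary circles, a cylinder fills a
sector of angle $\pi$ at a singular point.  These sectors are disjoint and the
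total cone angle is $2\pi m$, so $k\le m$.  If $k<m$, the largest cylinder has
area greater than $(1-1/m)/(m-1)=1/m$.  If $k=m$, the cylinders use up all the
angle.  Cut $M$ along the saddle connections that bound them.  Every piece has
a corner at a singular point, so there is no piece other than the cylinders.
The largest therefore has area at least $1/m$.
\end{proofof}

\section{Density of directions}\label{dense}

The deductions in this section are those of \cite[Section 4]{V}.  We regard
directions as unoriented, so that they form a circle of length $\pi$.  Given a
direction $\theta$ and $\la\ge1$, let $a_{\theta,\la}\in\SL$ contract $\theta$
by the factor $\la$ and expand the orthogonal direction by the same factor.
Suppose a cylinder has length at most $B$ in $a_{\theta,\la}M$.  Then, in $M$,
its length $l$ and its angle $\varphi\in[0,\pi/2]$ with $\theta$ satisfy
\begin{equation}\label{angle}
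l\le\la B,\qquad l\sin\varphi\le B/\la.
\end{equation}
Since $l\ge s$, we have $\sin\varphi\le B/(\la s)$.

\begin{proofof}{Theorem \ref{main4}}
For (a), apply Theorem \ref{main2} to $a_{\theta,\la}M$ and let
$\la\to\infty$.

For (b), let $U$ be an open arc of directions and let $\theta\in U$.  Fix
$\delta$ and apply Theorem \ref{main3} to $a_{\theta,\la}M$.  For large $\la$,
all the cylinders obtained have their directions in $U$.  As $\delta$ is
arbitrary, the union of all cylinders with directions in $U$ is an open set of
full measure.  Intersect these sets over a countable base of arcs $U$.

For (c), unfold the polygon to a translation surface \cite{ZK}.  This surface
contains a translated copy of the interior of the polygon.  A periodic
geodesic starting in that copy folds to a periodic billiard orbit with the
same initial point and direction.  Intersect the copy with the set from (b).
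\end{proofof}

\section{Lower quadratic estimates}\label{lower}

Let $N(T)$ be the number of cylinders of length at most $T$ and area at least
$1/m$.  We use the covering argument of \cite{M88} and \cite[Section 5]{V}.
It needs an upper bound only for $N(T)$, and this is elementary because the
directions of large cylinders are well separated.  The separation was observed
by Chaika \cite{C}; see also \cite[Section 4]{MTW}.

\begin{lemma}\label{upper}
$N(T)\le5m^2s^{-2}T^2$ for all $T>0$.
\end{lemma}

\begin{proof}
We may assume that $T\ge s$.  The cylinders counted by $N(T)$ have width at
least $1/(mT)$.  By (\ref{cross}), two of them that meet make an angle of at
least $1/(mT^2)$.  So a point lies in at most $\max(1,\pi mT^2)$ of them.
This is at most $5ms^{-2}T^2$, since $s\le r$ by Lemma \ref{pigeon} and
$\pi r^2<5$.  Integrating over $M$ gives $N(T)/m\le5ms^{-2}T^2$.
\end{proof}

\begin{proofof}{Theorem \ref{main5}}
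Write $\beta=\beta_m$ and $N=N(T)$, and let $l_1\le\dots\le l_N$ be the
lengths of the cylinders counted by $N(T)$.  Given a direction $\theta$, apply
Theorem \ref{main2} to $a_{\theta,\la}M$ with $\la=T/\beta\ge1$.  By
(\ref{angle}), the cylinder obtained is one of these, say the $n$th, and its
angle with $\theta$ satisfies
$$
\varphi\le\frac\pi2\sin\varphi\le\frac{\pi\beta^2}{2Tl_n}.
$$
So the circle of directions is covered by $N$ arcs of lengths at most
$\pi\beta^2/(Tl_n)$.  Lemma \ref{upper} gives
$n\le N(l_n)\le5m^2s^{-2}l_n^2$.  Therefore
$$
\frac T{\beta^2}\le\sum_{n=1}^N\frac1{l_n}
\le\frac{\sqrt5\,m}{s}\sum_{n=1}^N\frac1{\sqrt n}
\le\frac{2\sqrt5\,m}{s}\sqrt N .
$$
Thus $N\ge s^2T^2/(20m^2\beta^4)$.  It remains to note that
$N_1(M,T)\ge N_2(M,T)\ge N/m$.
\end{proofof}

In \cite[Theorem 1.8]{V} the lower estimate is stated for
$T\ge2^{2^{4m}}\sqrt S$, with $(600m)^{(2m)^{2m}}$ in place of
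$20m^3\beta_m^4$.  Our constant is smaller.  For $m=1$ it equals
$20\cdot8^4<600^4$.  For $m\ge2$ it is at most
$(8m^2)^{2^{m+2}}\le(3m)^{2^{m+3}}$, and $2^{m+3}\le(2m)^{2m}$.

\end{document}
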